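# Exact density of states of a Luttinger liquid at an imperfect contact with a superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the local tunneling density of states of a Luttinger liquid joined to a superconductor by an interface with both Andreev and normal reflection. For the repulsive coupling $g_\rho=1$ we sum normal reflection to all orders and obtain the full frequency dependence at the interface as a convergent series of explicit positive terms. The density of states follows the $\omega^{-1/4}$ enhancement of an ideal contact, passes through a maximum, and vanishes as $\omega^{1/2}$ with a universal amplitude that we find in closed form. A determinant formula covers any distance and temperature. The same solution gives the complete crossover for an impurity in a spinless liquid at $g=1/2$.

---

Tunneling into a one-dimensional conductor is a direct probe of electron-electron interactions. In a Luttinger liquid (LL) the local density of states (DOS) is a power of the frequency, and near the end of a wire the exponent depends on how electrons are reflected there [1]. Winkelholz, Fazio, Hekking and Schön [2] showed that perfect Andreev reflection from a superconductor (S) turns the usual suppression into an enhancement,

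$$N_A(\omega)\propto\omega^{(K-1)/2},\qquad K=g_\rho/2, \tag{1}$$

where $K<1$ for repulsive interactions.

A real interface also reflects electrons normally. For $K<1$ this process is relevant and eventually decouples the wire from S [3], so at the lowest frequencies one expects the open-end law $\omega^{(1/K-1)/2}$. Later work on S-LL contacts has determined such exponents at various fixed points [4,5]. Exponents alone do not give the height or the line shape of the enhancement.

The same problem arises for an impurity in a spinless LL with parameter $g$, where the exponent itself was debated [6,7]. At $g=1/2$, Furusaki [8] and von Delft and Schoeller [9] obtained it by refermionization. The electron operator is not a polynomial in the new fermions, however, and their DOS results concern low frequencies only. The conductance [1] and the Friedel oscillations [10] are known exactly at this coupling. The electron Green's function has been studied by functional bosonization [11], the functional renormalization group [12] and quantum Monte Carlo [13]. To our knowledge, its crossover has not been evaluated exactly at any finite interaction strength.

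Here we solve this problem at $g_\rho=1$, the coupling used as the example in Ref. [2]. Normal reflection generates one energy scale $\omega_B$, and the zero-temperature DOS at the interface is

$$N(\omega)=N_A(\omega_B)\,F(|\omega|/\omega_B). \tag{2}$$

We obtain the whole function $F$, Eq. (26). It reduces to Eq. (1), $F\simeq\Omega^{-1/4}$, for $\Omega\gg1$. For $\Omega\ll1$ it behaves as $B\,\Omega^{1/2}$, with

$$B=\frac{2^{7/6}\,\Gamma(3/4)}{\pi^{3/2}}\exp\Big[-3\zeta'(-1)-\frac{7\zeta(3)}{8\pi^2}\Big]\approx0.7295 . \tag{3}$$

We first find all matrix elements of the electron operator up to one constant, and then compute that constant. Afterwards we treat finite distance and temperature, tunnel contacts, and the spinless impurity. For generic $g_\rho$ we offer only a conjecture for the amplitude.

The wire occupies $x>0$. Interactions are spin independent, $\hbar=k_B=1$, and all energies lie far below the gap $\Delta$ of S. At an ideal interface [14] the charge and spin modes unfold into right-moving bosons $\varphi$ and $\varphi_\sigma$ on the whole line. With $y=x/v_\rho$, the right- and left-moving electrons of spin $s=\pm$ are

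$$\psi_{R,s}(x)\propto a_s\exp\Big[i\,\frac{(K+1)\varphi(y)+(K-1)\varphi(-y)}{\sqrt{8K}}+\frac{is}{\sqrt2}\varphi_\sigma(x/v_\sigma)\Big],\qquad \psi_{L,s}(x)=s\,\psi^\dagger_{R,-s}(-x). \tag{4}$$

The Klein factors $a_s$ are Majorana operators with $a_s^2=1$. Exponentials are normalized by $\langle e^{-i\varphi(\tau)}e^{i\varphi(0)}\rangle=1/\tau$ in imaginary time.

Normal reflection is generated by $\sum_s\psi^\dagger_{L,s}\psi_{R,s}$ at $x=0$ and its conjugate. After a constant shift of $\varphi$, Eq. (4) turns it into

$$H_B=2i\mu\,a_+a_-\cos\big[\sqrt{2K}\varphi(0)\big]. \tag{5}$$

As in Ref. [2], we consider the part of the DOS without $2k_F$ oscillations. It is even in $\omega$, and at $T=0$ it is determined by

$$G(x,\tau)=2\langle\psi^\dagger_{R,+}(x,\tau)\psi_{R,+}(x,0)\rangle=\int_0^\infty d\omega\,N(x,\omega)e^{-\omega\tau}. \tag{6}$$

We write $G_A$ for this function at $\mu=0$.

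We now set $K=1/2$ and $x\to0$, where $G_A\propto\tau^{-3/4}$. The spin field is unaffected by $H_B$. Writing $a=a_+$, we have $G/G_A=\mathcal R_-$, where

$$\mathcal R_\epsilon=\tau^{1/4}\langle O_\epsilon^\dagger(\tau)O_\epsilon(0)\rangle,\qquad O_+=e^{i\varphi(0)/2},\qquad O_-=aO_+ . \tag{7}$$

We keep both signs $\epsilon=\pm$, because $O_+$ will provide a check.

Following Refs. [15,8], introduce the fermion $\Psi=(\xi+i\eta)/\sqrt2=a_-e^{i\varphi}/\sqrt{2\pi}$. The charge Hamiltonian becomes

$$H=-\frac i2\int dy\,(\xi\partial_y\xi+\eta\partial_y\eta)+i\sqrt{\omega_B}\,a\,\xi(0),\qquad \omega_B=4\pi\mu^2 . \tag{8}$$

We measure energies in units of $\omega_B$ and put $t=\omega_B\tau$. The equations of motion give $\xi(0^+)-\xi(0^-)=-a$ and $\dot a=\xi(0^+)+\xi(0^-)$. With $S(k)=(k-i)/(k+i)$ and the step function $\Theta$, their solution is

$$\begin{gathered}\xi(y)=\int\frac{dk}{\sqrt{2\pi}}e^{iky}[\Theta(-y)+S(k)\Theta(y)]\,c_k,\qquad \eta(y)=\int\frac{dk}{\sqrt{2\pi}}e^{iky}d_k,\\ a=i\int\frac{dk}{\sqrt{2\pi}}\frac{1+S(k)}{k}\,c_k .\end{gathered} \tag{9}$$

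Here $c_{-k}=c_k^\dagger$ and $\{c_k,c_{k'}\}=\delta(k+k')$, and likewise for $d_k$. Modes with $k>0$ have energy $k$ and annihilate the ground state.

Although $O=O_\epsilon$ is not a polynomial in these modes, it acts linearly on them. The products $\Psi(y)O_+$ and $O_+\Psi(y)$ equal the same normal-ordered operator times $(-iy)^{1/2}$ and $(iy)^{1/2}$, respectively. For $\Psi^\dagger$ the exponents are $-1/2$. Hence

$$\xi(y)O=\epsilon\,\mathrm{sgn}(y)\,O\eta(y),\qquad \eta(y)O=-\epsilon\,\mathrm{sgn}(y)\,O\xi(y),\qquad aO=Oa. \tag{10}$$

Two further properties control large and small momenta. First, $H_B$ is relevant, so the leading short-distance singularities are those of the free theory: $\Psi^\dagger(y)O$ diverges as $|y|^{-1/2}$, and $\Psi(y)O$ has no such term. This singularity is integrable, so Eq. (10) has no contact terms. Second, Eq. (10) mixes momenta $k,k'$ of opposite sign with an amplitude of modulus proportional to $|1+S(k)|/|k-k'|$. This is bounded at small momenta because $S(0)=-1$. There is therefore no orthogonality catastrophe, and the Fock-space matrix elements of $O$ are square integrable near $k=0$.

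To find them, let $\langle\chi|=\langle0|c_{p_1}\cdots c_{p_m}d_{q_1}\cdots d_{q_n}$ with positive momenta, and let $\Phi_{mn}(p;q)=\langle\chi|O|0\rangle$. For real $k$ define

$$X=\langle\chi|c_kO|0\rangle,\quad Y=\epsilon\langle\chi|Od_k|0\rangle,\quad X'=\langle\chi|d_kO|0\rangle,\quad Y'=\epsilon\langle\chi|Oc_k|0\rangle. \tag{11}$$

For $k>0$ we have $Y=Y'=0$, $X=(-1)^n\Phi_{m+1,n}(p,k;q)$ and $X'=\Phi_{m,n+1}(p;q,k)$. For $k<0$,

$$X=(-1)^n\sum_j(-1)^{m-j}\delta(k+p_j)\,\Phi_{m-1,n},\qquad X'=\sum_j(-1)^{n-j}\delta(k+q_j)\,\Phi_{m,n-1},$$

with the $j$th momentum omitted from $\Phi$.

The first two relations in Eq. (10) say that the Fourier transforms of

$$U_+=Y-SX,\quad U_-=X+Y,\qquad U'_+=X'+SY',\quad U'_-=X'-Y' \tag{12}$$

vanish for $y>0$ (index $+$) or $y<0$ (index $-$). These are thus the boundary values, from above and below, of functions $U$ and $U'$ analytic off the real axis. Away from the $\delta$ functions, $U_+=-SU_-$ for $k>0$ and $U_+=U_-$ for $k<0$. For $U'$ the two half-lines are interchanged.

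Both problems are solved by

$$E(k)=\exp\Big[\frac2\pi\int_0^\infty dq\,\frac{\ln(1+kq)}{1+q^2}\Big],\qquad h(k)=E(-k)^{-1/2}. \tag{13}$$

The function $h$ is analytic and nonzero off the positive axis, and $h(0)=1$. Since $E(k)=kE(1/k)$, it behaves as $(-k)^{-1/2}$ at infinity. An elementary integral gives $E(k)E(-k)=(1\mp ik)^2$ for $\pm\,\mathrm{Im}\,k>0$. For $p>0$ it follows that $h(p\pm i0)=\sqrt{E(p)}/(1\mp ip)$, and so

$$h(p+i0)=-S(p)h(p-i0),\qquad 1+S(-p)=2ip\,h(-p)h(p-i0). \tag{14}$$

By the first identity, $U(k)/h(k)$ and $U'(k)/h(-k)$ have no cuts. They are regular at zero and bounded at infinity, hence rational. Their poles follow from the second identity together with

$$U_--U_+=(1+S)X,\qquad U'_++SU'_-=(1+S)X'.$$

A term $\delta(k+p)$ in $X$ gives $U/h(k)$ a simple pole with residue $p\,h(p-i0)/\pi$. A term $\delta(k+q)$ in $X'$ gives $U'/h(-k)$ a simple pole with residue $-q\,h(-q)/\pi$.

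Now put $g_1(p)=h(p-i0)/\sqrt{2\pi}$ and $g_2(q)=ih(-q)/\sqrt{2\pi}$, and write $\Phi_{mn}=r_{mn}\prod_ig_1(p_i)\prod_jg_2(q_j)$. We have shown that $r_{mn}$ is rational in $p_m$ and bounded at infinity. Its only poles are at $p_m=-p_j$, with residues $2p_j(-1)^{m-1-j}r_{m-2,n}$. The same holds in $q_n$. The product $\Pi(p)=\prod_{i<j}(p_i-p_j)/(p_i+p_j)$ obeys this recursion, and therefore

$$\Phi_{mn}=A_{mn}\,\Pi(p)\,\Pi(q)\prod_{i=1}^mg_1(p_i)\prod_{j=1}^ng_2(q_j), \tag{15}$$

where the constant $A_{mn}$ depends only on the parities of $m$ and $n$.

There is no other solution. For $m,n\le1$ the function $r_{mn}$ has no poles and is constant. If $m\ge2$, induction shows that $r_{mn}-A_{mn}\Pi(p)\Pi(q)$ has no poles in any $p_i$. It is then independent of the $p_i$ and vanishes by antisymmetry. The case $n\ge2$ is identical.

Each species in Eq. (15) has the structure found by Lesage and Saleur for a change of boundary field in the Ising model [16]. A factorization into two Ising fields also underlies Ref. [10]. For the DOS we need in addition the four constants $A_{mn}$.

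Their ratios follow from the two conditions not yet used. Equation (9) and Cauchy's theorem give

$$\langle\chi|aO|0\rangle=\frac{i}{\sqrt{2\pi}}\int\frac{dk}{k}(U_--U_+)=\sqrt{2\pi}\,U(0).$$

Likewise, $U'_+-U'_-=(1+S)Y'$ gives $\langle\chi|Oa|0\rangle=-\epsilon\sqrt{2\pi}\,U'(0)$. Thus $aO=Oa$ requires $X(0^+)=-\epsilon X'(0^+)$. The absence of a $|y|^{-1/2}$ term in $\Psi(y)O$ requires $X+iX'=o(k^{-1/2})$ as $k\to\infty$. At large $k$ we have $g_1\simeq-g_2\simeq-i/\sqrt{2\pi k}$, so the two conditions read

$$(-1)^nA_{m+1,n}=-i\epsilon A_{m,n+1},\qquad (-1)^mA_{m+1,n}=iA_{m,n+1}. \tag{16}$$

Hence $A_{mn}=0$ unless $(-1)^{m+n}=\epsilon$. The electron creates only *odd* numbers of excitations. The two surviving constants have equal modulus, and we write $|A_{mn}|^2=2C$.

Inserting a complete set of states in Eq. (7) now yields

$$\begin{gathered}\mathcal R_\epsilon(t)=2Ct^{1/4}\sum_{(-1)^{m+n}=\epsilon}\int d\nu_{mn}\,e^{-t\mathcal E},\qquad \mathcal E=\sum_ip_i+\sum_jq_j,\\ d\nu_{mn}=\frac{\Pi(p)^2\Pi(q)^2}{m!\,n!}\prod_{i=1}^m\frac{w_1(p_i)dp_i}{2\pi}\prod_{j=1}^n\frac{w_2(q_j)dq_j}{2\pi},\\ w_1(k)=\frac{E(k)}{1+k^2},\qquad w_2(k)=\frac1{E(k)} .\end{gathered} \tag{17}$$

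By Cauchy's identity, $\Pi(p)^2=\det[2\sqrt{p_ip_j}/(p_i+p_j)]$. The series therefore sums to

$$\mathcal R_\epsilon(t)=Ct^{1/4}\big[D_1^+D_2^++\epsilon D_1^-D_2^-\big],\qquad D_j^\pm=\det(1\pm W_j), \tag{18}$$

where $W_j$ is the positive trace-class operator on $L^2(0,\infty)$ with kernel

$$W_j(k,k')=\frac{\sqrt{kk'\,w_j(k)w_j(k')}}{\pi(k+k')}\,e^{-(k+k')t/2}. \tag{19}$$

We next compute $C$ from the condition $\mathcal R_\epsilon\to1$ as $t\to0$. The second product in Eq. (18) is negligible in this limit. Indeed, $kw_2(k)\le1$ and the kernel $1/[\pi(k+k')]$ has norm one, so $0\le W_2\le1$. Then $0\le D_2^-/D_2^+\le e^{-2\,\mathrm{Tr}\,W_2}\to0$, while $|D_1^-|\le D_1^+$.

For the first product we use two identities of Basor and Ehrhardt [17]. Let $f=e^b$ be an even function on the unit circle, with $b$ in the Besov class $B^1_1$; this class contains functions that are smooth apart from a kink. Subscripts denote Fourier coefficients. Put $f_+(z)=\exp(b_0/2+\sum_{m>0}b_mz^m)$ and $\phi(z)=f_+(1/z)/f_+(z)$. Then, with sums over $m>0$,

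$$\begin{aligned}\det(f_{j-l}+f_{j+l+1})_{0\le j,l<L}&=e^{Lb_0+\sum_{m\,\rm odd}b_m+\frac12\sum mb_m^2}\,\det(\delta_{jl}+\phi_{j+l+1})_{j,l\ge L},\\ \det(f_{j-l}-f_{j+l+2})_{0\le j,l<L}&=e^{Lb_0-\sum_{m\,\rm even}b_m+\frac12\sum mb_m^2}\,\det(\delta_{jl}-\phi_{j+l+2})_{j,l\ge L}.\end{aligned} \tag{20}$$

Choose $f=\gamma+2\sin(\theta/2)$ for $0\le\theta\le2\pi$, with $\gamma=t/(2L)$. Let $\mathcal T_1$ be the first determinant for $f$, and $\mathcal T_2$ the second determinant for $1/f$. We evaluate $\mathcal T_1\mathcal T_2$ in two ways as $L\to\infty$ at fixed $t$.

We start with the right-hand sides. Deform the Fourier integrals onto the lines $\theta=ip$ and $\theta=2\pi+ip$, where $f=\gamma\pm i\hat p$ with $\hat p=2\sinh(p/2)$. Since $\mathrm{Re}\,f>0$ between the lines, for $m\ge1$ we find

$$\begin{gathered}\phi_m=\int_0^\infty\frac{dp}{\pi}\,e^{-mp}\frac{\hat p\,f_+(e^{-p})^2}{\gamma^2+\hat p^2},\qquad -(1/\phi)_m=\int_0^\infty\frac{dp}{\pi}\,e^{-mp}\frac{\hat p}{f_+(e^{-p})^2},\\ b_m=-\int_0^\infty\frac{dp}{\pi}\,e^{-mp}\arctan\frac{\hat p}{\gamma}.\end{gathered} \tag{21}$$

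Poisson's formula reads

$$\ln f_+(e^{-p})^2=\frac2\pi\int_0^\infty\frac{dq}{1+q^2}\ln\big[\gamma+2|\sin(pq/2)|\big].$$

For $p=\gamma k$, the ratio $f_+^2/\gamma$ thus lies between $1$ and $E(k)$ and tends to $E(k)$.

A matrix $\int dp\,\varrho(p)e^{-(j+l+1)p}$ with $j,l\ge L$ has the same nonzero spectrum as the kernel $\sqrt{\varrho(p)\varrho(p')}\,e^{-L(p+p')}/[2\sinh\frac{p+p'}2]$. In the variable $k$, our two kernels converge to $W_1$ and $W_2$, and their diagonals are bounded by a constant times $e^{-kt}$. By Hadamard's inequality and dominated convergence, the infinite determinants in Eq. (20) tend to $D_1^+$ and $D_2^+$.

The exponential prefactors multiply to $\exp(\sum b_m+\sum mb_m^2)$. Here $\sum b_m=\frac12(\ln\gamma-b_0)$ and $b_0\to0$. Integration by parts gives $mb_m=-\frac12\overline{e^{-mp}}$, where $\hat p=\gamma\tan\vartheta$ and the bar averages uniformly over $0<\vartheta<\pi/2$. Hence

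$$\sum mb_m^2=-\tfrac14\overline{\ln(1-e^{-p-p'})}=-\tfrac14\overline{\ln[\gamma(\tan\vartheta+\tan\vartheta')]}+o(1).$$

The Fourier series of $\ln\sin(\vartheta+\vartheta')$ gives $\overline{\ln(\tan\vartheta+\tan\vartheta')}=\ln2+7\zeta(3)/(2\pi^2)$. Altogether,

$$\mathcal T_1\mathcal T_2\simeq(\gamma/2)^{1/4}e^{-7\zeta(3)/(8\pi^2)}D_1^+D_2^+ . \tag{22}$$

We turn to the left-hand sides of Eq. (20). They are Gram determinants of the functions $\cos(j+\frac12)\theta$ and $\sin(j+1)\theta$. Set $z=\cos(\theta/2)$ and $u=\gamma/[2\sin(\theta/2)]$. Both then become Gram determinants of odd polynomials $4^jz^{2j+1}+\dots$ on $0<z<1$. The weight is $\frac8\pi(1+u)$ for $\mathcal T_1$ and $\frac8\pi(1+u)^{-1}$ for $\mathcal T_2$.

At $u=0$ the two coincide, and orthogonalizing with the Legendre polynomials $P_{2j+1}$ gives

$$\mathcal T_0=\prod_{j=0}^{L-1}\kappa_{2j+1},\qquad \kappa_m=\frac{\Gamma(m+1)^2}{\Gamma(m+\frac12)\Gamma(m+\frac32)}. \tag{23}$$

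The asymptotics of the Barnes function yields $\prod_{m=0}^{2L-1}\kappa_m\simeq2^{1/12}e^{3\zeta'(-1)}(2L)^{-1/4}$. Also, $\prod_{m\,\rm odd}\kappa_m/\kappa_{m-1}=\prod_{m\,\rm odd}[1-1/(4m^2)]^{-1}=\sqrt2$. The product of these two expressions is the asymptotic value of $\mathcal T_0^2$. Dividing Eq. (22) by it, we get

$$\lim_{L\to\infty}\frac{\mathcal T_1\mathcal T_2}{\mathcal T_0^2}=2^{-5/6}e^{-3\zeta'(-1)-7\zeta(3)/(8\pi^2)}\;t^{1/4}D_1^+D_2^+ . \tag{24}$$

It remains to show that this limit tends to one as $t\to0$. Let $Q$ project onto $P_1,P_3,\dots,P_{2L-1}$ in $L^2(0,1)$. Then $\mathcal T_{1,2}/\mathcal T_0=\det[Q(1+u)^{\pm1}Q]$ on the range of $Q$. We use $Q(1+u)^{-1}Q\ge[Q(1+u)Q]^{-1}$ for a lower bound and $\det(1+M)\le e^{\mathrm{Tr}M}$ for an upper bound:

$$0\le\ln\frac{\mathcal T_1\mathcal T_2}{\mathcal T_0^2}\le\mathrm{Tr}\Big[Q\frac{u^2}{1+u}\Big]\le\mathrm{const}\int_0^\pi d\theta\,\min\Big(L^2,\frac L\theta\Big)\frac{\gamma^2}{\gamma+\theta}=O\big(t^2|\ln t|\big).$$

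The third inequality uses $|P_m|\le1$ and Bernstein's bound $P_m(\cos\vartheta)^2\le2/(\pi m\sin\vartheta)$ [18]. The estimate is uniform in $L$. Comparing Eqs. (18) and (24), we conclude that

$$C=2^{-5/6}\exp\Big[-3\zeta'(-1)-\frac{7\zeta(3)}{8\pi^2}\Big]\approx0.8287 . \tag{25}$$

We can now read off the DOS. In $G=G_A\mathcal R_-$ each term of Eq. (17) is proportional to $t^{-1/2}e^{-t\mathcal E}$. All terms are positive, so Eq. (6) can be inverted term by term. This gives Eq. (2) with

$$\boxed{\;F(\Omega)=\frac{\pi B}{2}\sum_{m+n\ \rm odd}\ \int_{\mathcal E<\Omega}\frac{d\nu_{mn}}{\sqrt{\Omega-\mathcal E}}\;} \tag{26}$$

and $B=4C\,\Gamma(3/4)/\pi^{3/2}$, which is Eq. (3).

The series converges rapidly. Differentiating Eq. (13) shows that

$$w_{1,2}(k)=\frac{e^{\pm\beta(k)}}{\sqrt{1+k^2}},\qquad \beta(k)=-\frac2\pi\int_0^k\frac{\ln q\,dq}{1+q^2}.$$

Since $0\le\beta(k)\le\beta(1)<0.584$, we have $w_1+w_2<3\pi/4$. Together with $|\Pi|\le1$, this bounds the sum of the terms with $m+n=l$ by

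$$2C\,\Gamma(3/4)\,\frac{(3/8)^l\,\Omega^{l-1/2}}{l!\,\Gamma(l+\frac12)}.$$

So Eq. (26) converges for every $\Omega$. Its first term is

$$F_1(\Omega)=\frac B2\int_0^\Omega\frac{\cosh\beta(k)\,dk}{\sqrt{(1+k^2)(\Omega-k)}}, \tag{27}$$

and $0\le F-F_1<0.006\,\Omega^{5/2}$ for $0<\Omega\le10$.

At low frequencies, then, $F\simeq B\,\Omega^{1/2}$, or equivalently $\mathcal R_-\simeq(2C/\pi)\,t^{-3/4}$ at long times. At short times $\mathcal R_-\to1$ and we recover Eq. (1). The two asymptotes cross at $\omega=B^{-4/3}\omega_B\approx1.52\,\omega_B$. The divergence of Ref. [2] is thus replaced by two peaks of universal shape, separated by a square-root dip. If the normal reflection probability at the gap scale is $R_N\ll1$, then $\omega_B\sim R_N\Delta$, and the enhancement saturates at a factor of order $R_N^{-1/4}$.

We next consider a probe at distance $x>0$ and temperature $T$. Expand $G$ in powers of $H_B$. Contraction with the two electron operators, including the Klein signs, multiplies each $e^{\pm i\varphi(0,\tau_1)}$ by $\Lambda(\tau_1)^{\pm1}$, where

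$$\Lambda(\tau_1)=\frac{\ell(\tau_1)}{\ell(\tau_1-\tau)},\qquad \ell(\tau_1)=\frac{\sin\pi T(\tau_1+iy)}{|\sin\pi T(\tau_1+iy)|^{1/2}} .$$

So $G/G_A$ is the factor by which the partition function changes when $\xi(0)$ in the coupling of Eq. (8) is replaced by $(\Lambda\Psi+\Lambda^{-1}\Psi^\dagger)/\sqrt2$.

Integrate out $\Psi$, whose propagator is $T/[2\sin\pi T(\tau_1-\tau_2)]$. This leaves the Gaussian average $\langle\exp\frac12\iint a\mathcal Ma\rangle$, taken with the exact propagator $\mathcal D$ of $a$. With $\Lambda_j=\Lambda(\tau_j)$ and fermionic Matsubara frequencies $\omega_n$, the result is

$$\begin{gathered}G(x,\tau)=G_A(x,\tau)\,\big[\det(1-\mathcal D\mathcal M)\big]^{1/2},\\ \mathcal D=4T\sum_{\omega_n>0}\frac{\sin\omega_n(\tau_1-\tau_2)}{\omega_n+\omega_B},\qquad \mathcal M=\frac{\omega_BT\,(\Lambda_1-\Lambda_2)^2}{4\Lambda_1\Lambda_2\sin\pi T(\tau_1-\tau_2)} .\end{gathered} \tag{28}$$

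The operators act on $(0,1/T)$, and the root is continued from its value one at $\tau=0$. The kernel $\mathcal M$ is smooth, so the determinant exists without a cutoff. Normal reflection enters the space dependence through the single length $v_\rho/\omega_B$.

Two other systems are solved by the same formulas. The first is an attractive wire with $g_\rho=4$, joined to S by a tunnel barrier. At an open end, $\psi_{R,s}$ is given by Eq. (4) with $K\to1/K$, and $\psi_{L,s}(x)=-\psi_{R,s}(-x)$. Pair tunneling then takes the form (8). The function $F$ now describes the crossover from the open-end law at high frequency to the Andreev law at low frequency.

The second is the spinless impurity at $g=1/2$. Its Hamiltonian and electron operator reduce to Eqs. (8) and (7), with a decoupled boson that contributes $\tau^{-1}$ instead of $\tau^{-1/2}$ [8]. Its nonoscillating DOS is therefore proportional to Eq. (26) with the factor $(\Omega-\mathcal E)^{-1/2}$ removed. This confirms the linear law of Refs. [8,9] and extends it to all frequencies. The exact low-frequency amplitude differs from the lowest-order estimate of Ref. [8] by the factor $C(\omega_B/\omega_c)^{1/4}$, where $\omega_c$ is the bosonization cutoff.

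Equation (25) can be tested independently. For $\epsilon=+$, Eq. (17) gives $|\langle e^{i\varphi/2}\rangle|^2=2C\omega_B^{1/4}$. Fateev, Lukyanov, Zamolodchikov and Zamolodchikov [19] proposed, on quite different grounds, a formula for $Z(\alpha)=|\langle e^{i\alpha\varphi(0)/\sqrt{2K}}\rangle|$. With $\bar K=1-K$ and $J(\lambda)=2\sinh\lambda\,\sinh K\lambda\,\sinh\bar K\lambda$, it reads

$$\begin{aligned}\ln Z(\alpha)=\frac{\alpha^2}{4K\bar K}\ln\frac{2^K\pi\mu}{\Gamma(K)}+\int_0^\infty\frac{d\lambda}{\lambda}\Big[&\frac{(e^\lambda-1+e^{\bar K\lambda}+e^{-K\lambda})\sinh^2(\alpha\lambda/2)}{J(\lambda)}\\&-\frac{\alpha^2}{4K}\Big(\frac1{\sinh\bar K\lambda}+e^{-\lambda}\Big)\Big].\end{aligned} \tag{29}$$

At $K=\alpha=1/2$, after rescaling $\lambda\to4\lambda$, this becomes

$$8\ln Z=\ln\frac{\omega_B}2+\int_0^\infty\frac{d\lambda}{\lambda}\Big[(\mathrm{sech}^2\lambda-e^{-4\lambda})+2(\tanh2\lambda-\tanh\lambda)-\frac{\tanh^2\lambda}{\sinh2\lambda}\Big].$$

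The three terms integrate to $-\frac13\ln2-12\zeta'(-1)$, $2\ln2$ and $-7\zeta(3)/(2\pi^2)$. Hence $Z^2=2C\omega_B^{1/4}$, in exact agreement with our result.

This agreement suggests an amplitude for every $0<K<1$. What follows is a *conjecture*, and nothing above depends on it. Let $Z(\alpha,\alpha')$ be the infrared amplitude of the operator $\exp\{i[(\alpha+\alpha')\varphi(0^+)+(\alpha-\alpha')\varphi(0^-)]/\sqrt{8K}\}$. Related amplitudes for the spin-boson model appear in Ref. [20]. Assume, in the manner of Ref. [19], that under $\alpha\to2\bar K-\alpha$ it changes by the analytically continued boundary Liouville reflection amplitude [21]. The minimal solution that is even in $\alpha$ and equals one for a purely outgoing field, $\alpha=\alpha'$, is

$$Z(\alpha,\alpha')=\frac{Z(\alpha)}{Z(\alpha')}\exp\Big[-\int_0^\infty\frac{d\lambda}{\lambda}\,\frac{(\cosh\alpha'\lambda-1)(\cosh\alpha\lambda-\cosh\alpha'\lambda)}{J(\lambda)}\Big]. \tag{30}$$

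The electron has $\alpha=K$ and $\alpha'\to1^-$, with the limit taken after integration. Phase slips of either sign contribute equally, which predicts $G/G_A\simeq2Z(K,1^-)^2\,\tau^{(K^2-1)/(2K)}$ at long times. At $K=1/2$, Eq. (30) gives $Z(\frac12,1^-)=Z(\frac12)/\sqrt{2\pi\omega_B}$ and reproduces the derived tail $(2C/\pi)\,t^{-3/4}$.

To summarize, we have extended the DOS of an ideal S-LL contact to an interface with normal reflection, exactly at $g_\rho=1$. Equations (18), (25) and (26) give the Green's function and the DOS at the interface throughout the crossover, with no undetermined constant. A normal probe weakly coupled within $v_\rho/\max(eV,\omega_B)$ of the interface has a low-temperature differential conductance proportional to $N(eV)$. If a gate varies the reflection at the contact, the traces of $\omega_B^{1/4}\,dI/dV$ against $eV/\omega_B$ should collapse onto the single curve $F$.
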